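# A short proof of the Deloro–Jaligot theorem on $N_\circ^\circ$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the full theorem of Deloro and Jaligot on involutive automorphisms of $N_\circ^\circ$-groups of finite Morley rank. It needs no analysis of maximal intersections of Borel subgroups, no inductive torsion control, and no identification theorem for split BN-pairs.

## 1. Introduction

A group of finite Morley rank is $U_2^\perp$ if it has no infinite elementary abelian $2$-subgroup, and $2^\perp$ if it has no involution. It is an $N_\circ^\circ$*-group* if $N^\circ(A)$ is soluble for every nontrivial definable connected abelian subgroup $A$. A *Borel subgroup* is a maximal definable connected soluble subgroup. A *$2$-torus* of Prüfer rank $n$ is a group $(\mathbb Z_{2^\infty})^n$. We write $\Pr_2$ for the Prüfer $2$-rank and $m_2$ for the $2$-rank.

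**Theorem** (Deloro–Jaligot [DJ16]). *Let $\hat G$ be a connected $U_2^\perp$ group of finite Morley rank, and let $G\trianglelefteq\hat G$ be a definable, connected, non-soluble $N_\circ^\circ$-subgroup. Then the Sylow $2$-subgroup of $G$ is isomorphic to that of $\mathrm{PSL}_2(\mathbb C)$ or of $\mathrm{SL}_2(\mathbb C)$, or is a $2$-torus of Prüfer rank at most $2$.*

*Suppose in addition that $C_G^\circ(\iota)$ is soluble for every involution $\iota\in\hat G$. Then $m_2(\hat G)\le2$, one of $G$ and $\hat G/G$ is $2^\perp$, and the involutions of $\hat G$ are conjugate. Moreover one of the following holds, where $i$ denotes any involution of $\hat G$.*

- **PSL$_2$.** *$G\simeq\mathrm{PSL}_2(K)$ with $K$ algebraically closed of characteristic not $2$, and $\hat G/G$ is $2^\perp$.*
- **CiBo$_\emptyset$.** *$G$ is $2^\perp$, $m_2(\hat G)\le1$, and $C_G(i)=C_G^\circ(i)$ is a self-normalising Borel subgroup of $G$.*
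- **CiBo$_1$.** *$m_2(G)=m_2(\hat G)=1$, $\hat G/G$ is $2^\perp$, and $C_G(i)=C_G^\circ(i)$ is a self-normalising Borel subgroup of $G$.*
- **CiBo$_2$.** *$\Pr_2(G)=1$, $m_2(G)=m_2(\hat G)=2$, and $\hat G/G$ is $2^\perp$. The group $C_G^\circ(i)$ is an abelian Borel subgroup of $G$, inverted by every involution of $C_G(i)\setminus\{i\}$, and $\operatorname{rk}G=3\operatorname{rk}C_G^\circ(i)$.*
- **CiBo$_3$.** *$\Pr_2(G)=m_2(G)=m_2(\hat G)=2$, $\hat G/G$ is $2^\perp$, and $C_G(i)=C_G^\circ(i)$ is a self-normalising Borel subgroup of $G$. Distinct involutions have distinct centralisers in $G$.*

### Previous work

Cherlin and Jaligot [CJ] found the configurations with inner involutions, for tame minimal connected simple groups. Tameness was removed by Burdges, Cherlin and Jaligot [BCJ] and by Deloro [D07, D08]. The only proof of the full theorem that I know is that of [DJ16], which takes about fifty pages after its prerequisites.

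Altınel, Corredor and Deloro [ACD], building on Deloro–Wiscons [DW] and work of Zamour, prove analogous statements more briefly for quasi-Frobenius pairs. They assume a trivial intersection property that is not available here.

### What is new

The statement is unchanged. The proof is simpler in four places.

1. **Maximality** (Proposition 5.1). The core of [DJ16] shows that connected centralisers of involutions are Borel subgroups. It analyses the whole set of elements of a Borel subgroup inverted by a generic involution. This requires inductive torsion control, Carter $\pi$-subgroups, and Burdges' analysis of maximal intersections (the Bender method). We treat one inverted connected subgroup at a time, by a Frattini argument, and need none of these tools.
2. **Strong embedding** (Proposition 5.2). The arguments in [BCJ, DJ16, ACD] construct two disjoint generic sets by rank computations. We use instead that *every* coset of the Borel subgroup outside its normaliser contains exactly one involution.
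3. **Four-groups** (Proposition 4.2). A single count proves conjugacy of involutions in Prüfer rank $2$ and also excludes outer dihedral actions.
4. **Identification** (Section 6). We write down the action on the projective line directly, without theorems on Moufang sets or central extensions.

No result of [DJ16] is assumed. The quoted results, listed in Section 2, are general facts about torsion, centralisers and soluble groups; none involves the $N_\circ^\circ$ hypothesis. One of them, Frécon's homogeneity theorem, was avoided in [DJ16]; we use it once.

Several ideas are inherited. Lemmas 3.1 and 3.2 are known results of Jaligot and Burdges, in the form given in [DJ12]; see also [Bu07]. Counting involutions in cosets is due to Bender [Be]. Reaching a contradiction by placing generic conjugates inside one Borel subgroup is Jaligot's idea. Lemmas 2.1, 2.2, 3.3–3.5, 4.1 and 7.1, the proof of Proposition 4.2, much of Section 6 and the final reductions adapt material from [DJ16].

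## 2. Background

Throughout, $\hat G$ and $G$ are as in the first sentence of the Theorem. Subgroups other than $2$-subgroups are understood to be definable. We use the elementary theory in [BN] freely. In particular, $[H,X]$ is definable and connected whenever $H$ is connected.

### Involutions

Let $H$ be a $U_2^\perp$ group of finite Morley rank.

**(A1)** The Sylow $2$-subgroups of $H$ are conjugate, and are finite extensions of $2$-tori [BN]. Their intersections with definable normal subgroups, and their images in definable quotients, are Sylow $2$-subgroups [PW].

It follows that $H$ has finitely many classes of involutions, since a finite extension of a $2$-torus does. It also follows that connected abelian sections of $H$ are $2$-divisible.

**(A2)** If $H$ is connected, every $2$-element $x$ lies in every maximal $2$-torus of $C_H(x)$ [BC]. Thus $x$ lies in a maximal $2$-torus of $H$, and in every maximal $2$-torus that it centralises.

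**(A3)** If $H$ is connected, the centraliser of a $2$-torus of $H$ is connected [AB, Theorem 1]. A connected group normalising a $2$-torus centralises it [BN, Theorem 6.16].

**(A4)** If $H\ne1$ is connected, every element has infinite centraliser [BBC, Proposition 1.1], and $C_H(i)/C_H^\circ(i)$ has exponent at most $2$ for every involution $i\in H$ [D09].

**(A5)** Let $x,y$ be involutions, and let $d(\cdot)$ denote definable hull. Any involution in $d(xy)$ commutes with $x$ and $y$. If there is none, some involution conjugates $x$ to $y$ [BN, Chapter 10].

**(A6)** A definable involutive automorphism $v$ of a connected group with finitely many fixed points is inversion. If $v$ acts on a $2^\perp$ group, every element is uniquely the product of a fixed element and an inverted element [BN].

**(A7)** If $H$ is connected and soluble and a four-group $V$ acts definably on it, then $H=\langle C_H^\circ(v):1\ne v\in V\rangle$ [Bo, Theorem 5.14].

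### Soluble groups

We use Burdges' graded unipotence theory [Bu06]. The facts below are collected in [FJ] and [DJ12, §2].

The *parameters* are the pairs $(0,r)$ with $r\ge0$ and $(p,\infty)$ with $p$ prime, ordered by
$$(0,0)<(0,1)<(0,2)<\cdots<(5,\infty)<(3,\infty)<(2,\infty).$$
A *$\sigma$-group* is a connected nilpotent group of the following kind:

- for $\sigma=(p,\infty)$, a $p$-group of bounded exponent;
- for $\sigma=(0,0)$, a divisible abelian group equal to the definable hull of its torsion;
- for $\sigma=(0,r)$ with $r>0$, a group generated by indecomposable abelian subgroups whose quotient by their maximal proper connected subgroup is torsion-free of rank $r$.

A *Sylow $\sigma$-subgroup* is a maximal $\sigma$-subgroup. The subgroup generated by all $\sigma$-subgroups of $H$ is $U_\sigma(H)$.

**(U1)** A connected nilpotent group $N$ is the central product of the groups $U_\sigma(N)$, finitely many of which are nontrivial.

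**(U2)** For a definable homomorphism $f$ of a soluble group $H$, one has $f(U_\sigma(H))=U_\sigma(f(H))$. If a set $X$ normalises a $\sigma$-group $R$, then $[R,X]$ is a $\sigma$-group. If one $\sigma$-group normalises another, their product is a $\sigma$-group.

**(U3)** If $P<R$ are connected nilpotent groups, then $P<N_R^\circ(P)$. If they are $\sigma$-groups, then $P<U_\sigma(N_R(P))$.

Now let $H\ne1$ be connected and soluble, with connected Fitting subgroup $F^\circ(H)$. Its *parameter* $\rho(H)$ is the largest $\sigma$ with $U_\sigma(H)\ne1$. Put
$$U_*(H)=U_{\rho(H)}(H),\qquad Z_H=U_{\rho(H)}\bigl(Z(F^\circ(H))\bigr).$$

**(U4)** Both $H'$ and $U_*(H)$ lie in $F^\circ(H)$, and $Z_H\ne1$.

**(U5)** *Carter subgroups* of $H$, that is, connected nilpotent subgroups $Q$ with $N_H^\circ(Q)=Q$, exist and are conjugate. They satisfy $H=QH'$. The Sylow $\sigma$-subgroups of $H$ are the groups $U_\sigma(Q)U_\sigma(H')$, and so are conjugate. If $H$ is $U_2^\perp$, its Sylow $2$-subgroups are $2$-tori, and each Carter subgroup contains one in its centre.

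**(U6)** If a connected group $D$ acts definably on a $\sigma$-group $R$, every connected subgroup of $[R,D]$ is a $\sigma$-group [Fr, Theorem 4.11].

**(U7)** Let an infinite abelian group act definably and faithfully on an infinite abelian group $U$ with no proper infinite invariant subgroup. Then $U\simeq K^+$ for a definable algebraically closed field $K$, and the action is by scalars [BN, Theorem 9.1].

### Actions of $2$-groups

We use three elementary remarks without further comment.

- If an involution $v$ inverts a connected group $A$, then $A=[A,v]$.
- The three involutions of a four-group cannot all invert a nontrivial connected subgroup of $\hat G$.
- If $v$ centralises or inverts $W$, and $H$ normalises $W$, then $[H,v]$ centralises $W$.

**Lemma 2.1.** *Let an involution $v\in\hat G$ normalise a connected subgroup $H$.*

(a) *If $A\trianglelefteq H$ is $v$-invariant, then $C_H^\circ(v)$ maps onto $C_{H/A}^\circ(v)$. In particular $H=C_H^\circ(v)[H,v]$.*

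(b) *If $H$ is a $\sigma$-group, so is $C_H^\circ(v)$.*

*Proof.* (a) Let $K/A=C_{H/A}(v)$. The class $v^K$ lies in $Av$, so by (A1) it is a finite union of $A$-classes. Hence $C_H(v)A$ has finite index in $K$.

(b) By $2$-divisibility, $C_{H/H'}^\circ(v)$ is the image of the endomorphism $x\mapsto xx^v$ of $H/H'$, so it is a $\sigma$-group. By induction on rank, so is $C_{H'}^\circ(v)$. By (a) and (U2), $U_\sigma(C_H^\circ(v))$ covers the first group and contains the second. It therefore equals $C_H^\circ(v)$. ∎

**Lemma 2.2.** *Let a $2$-subgroup $E\le\hat G$ normalise a connected soluble subgroup $H$. Every Carter subgroup and every Sylow $\sigma$-subgroup of $H$ is normalised by an $H$-conjugate of $E$.*

*Proof.* By (U5) it suffices to treat a Carter subgroup $Q$. Put $N=N_{\hat G}(H)$, so that $N=HN_N(Q)$. By (A1) and (U5), a Sylow $2$-subgroup of $N_N(Q)$ contains a Sylow $2$-subgroup of $H$ and maps onto one of $N/H$. It is therefore a Sylow $2$-subgroup of $N$. So $E$ is conjugate into $N_N(Q)$, and the conjugating element can be taken in $H$. ∎

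## 3. Local lemmas

If $1\ne H\le G$ is connected and soluble, then $N_G^\circ(H)$ is soluble, since it normalises the last nontrivial derived subgroup of $H$. Thus $Z(G)$ is finite. Also, a Borel subgroup $B$ of $G$ equals $N_G^\circ(A)$ for every nontrivial connected $A\trianglelefteq B$.

**In Sections 3–6 we assume that $C_v:=C_G^\circ(v)$ is soluble for every involution $v\in\hat G$.** Borel subgroups are those of $G$.

By (A6), $C_v\ne1$. Put $\rho_v=\rho(C_v)$. Lemma 2.1(b) and (A6) give:

**(I)** *If $v$ normalises a $\sigma$-subgroup of $G$ and $\sigma>\rho_v$, then $v$ inverts it.*

**Lemma 3.1.** *Let $B$ be a Borel subgroup, $\rho=\rho(B)$, and $Z\ne1$ a normal $\rho$-subgroup of $B$.*

(a) *$U_*(B)$ is the only Sylow $\rho$-subgroup of $G$ containing $Z$. Hence $N_{\hat G}(R)\le N_{\hat G}(B)$ for every $\rho$-subgroup $R$ of $G$ containing $Z$.*

(b) *If $Z\le H\le G$, with $H$ connected and soluble and $\rho(H)\le\rho$, then $N_{\hat G}(H)\le N_{\hat G}(B)$. In particular $H\le B$, and $H$ lies in no other Borel subgroup of parameter $\rho$.*

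*Proof.* (a) Suppose that $P\ne R$ are Sylow $\rho$-subgroups containing $Z$, chosen with $J=U_\rho(P\cap R)$ of maximal rank. Put $N=N_G^\circ(J)$. If $\rho(N)>\rho$, then $U_*(N)$ centralises $J$ by (U1) and (U4). It then lies in $N_G^\circ(Z)=B$, which is impossible.

So $U_\rho(N)$ is nilpotent. By (U3) and the maximality of $J$, a Sylow $\rho$-subgroup containing it equals both $P$ and $R$, a contradiction. The unique Sylow $\rho$-subgroup containing $Z$ is normalised by $B$, so it lies in $B$ and equals $U_*(B)$.

(b) Apply (a) to $R=U_*(H)$. The last assertion follows by taking for $H$ a Borel subgroup of parameter $\rho$ containing $Z$. ∎

**Lemma 3.2.** *A nonabelian connected nilpotent subgroup $P\le G$ lies in a unique Borel subgroup.*

*Proof.* By (U1) we may assume that $P$ is a $\sigma$-group. Choose a Borel subgroup $B\ge P$ with $\rho(B)$ maximal. If $K$ is connected and $P\le K\le B$, then $N_G^\circ(K')$ contains $P$ and $Z_B$. The choice of $B$ and Lemma 3.1 give
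$$N_G^\circ(K')\le B.\tag{1}$$

Let $H\ge P$ be any Borel subgroup, and put $F=F^\circ(H)$. The group $R=PU_\sigma(F)$ is nilpotent. Applying (1) to $K=(R\cap B)^\circ$ gives $N_R^\circ(K)=K$, so $R\le B$. For $\tau\ne\sigma$, the group $U_\tau(F)$ centralises $P'\le U_\sigma(F)$, so it too lies in $B$ by (1). Thus $PF\le B$. Since $H'\le F$, we have $PF\trianglelefteq H$, and (1) gives $H\le B$. ∎

**Lemma 3.3.** *Let $B$ be a Borel subgroup and $M=N_{\hat G}(B)$.*

(a) *If $x\in\hat G$ does not centralise $G$, then $x^g\notin M$ for generic $g\in G$.*

(b) *Let $\iota\in\hat G$ be an involution. For generic $\kappa\in\iota^G$ we have $\kappa\notin M$, and $L=(B\cap B^\kappa)^\circ$ satisfies*
$$\operatorname{rk}[L,\kappa]\ge\operatorname{rk}B-\operatorname{rk}C_\iota.$$

*Proof.* (a) The elements $x$ with $x^g\in M$ for generic $g\in G$ form a definable subgroup $K$ normalised by $G$. The set of pairs $(x,g)\in K\times G$ with $x^g\notin M$ is not generic. So for some $g$, the subgroup $\{x\in K:x^g\in M\}$ has non-generic complement in $K$, and therefore equals $K$.

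Thus $K=K^g\le M$. The group $(K\cap G)^\circ\le B$ is soluble and normal in $G$, hence trivial. It contains $[G,K]$, so $K$ centralises $G$.

(b) The first assertion follows from (a). Put $e=\operatorname{rk}B-\operatorname{rk}C_\iota$; we may assume $e>0$. Let $X_0$ be the set of $\kappa\in\iota^G$ whose class under $B\cap B^\kappa$ has rank less than $e$.

If $\kappa,\kappa'\in X_0$ and $B\kappa=B\kappa'$, then $B^\kappa=B^{\kappa'}$ and $\kappa'\in(B\cap B^\kappa)\kappa$. By (A1), $X_0\cap B\kappa$ is covered by finitely many classes of rank less than $e$. Hence
$$\operatorname{rk}X_0<\operatorname{rk}G-\operatorname{rk}B+e=\operatorname{rk}\iota^G.$$
For $\kappa\notin X_0$, the inclusion $\kappa^L\subseteq\kappa[L,\kappa]$ gives the estimate. ∎

The next two lemmas describe the Borel subgroups containing $C_\iota$.

**Lemma 3.4.** *If every Borel subgroup containing $C_\iota$ has parameter $\rho_\iota$, there is only one such Borel subgroup.*

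*Proof.* The soluble group $N=N_G^\circ(U_*(C_\iota))$ contains $C_\iota$, so it has parameter $\rho_\iota$. For each Borel subgroup $B\ge C_\iota$ we have $U_*(C_\iota)\le F^\circ(B)$, and so $Z_B\le N$. Apply Lemma 3.1(b). ∎

**Lemma 3.5.** *Let $B\ge C_\iota$ be a Borel subgroup with $\rho=\rho(B)>\rho_\iota$. Let $U$ be minimal among the nontrivial $\rho$-subgroups of $Z_B$ that are normal in $B$.*

(a) *If a connected soluble subgroup $D\le G$ contains $U$ and is normalised by a conjugate of $\iota$, then $\rho(D)=\rho$.*

(b) *Every connected subgroup of $U$ is a $\rho$-group, and $B=UC_\iota$. There is an algebraically closed field $K$, of characteristic not $2$ and of rank $\operatorname{rk}B-\operatorname{rk}C_\iota$, such that $U\simeq K^+$ and $B$ acts on $U$ through a homomorphism $\chi:B\to K^\times$.*

(c) *There is $\kappa\in\iota^G\setminus N_{\hat G}(B)$ such that $L=(B\cap B^\kappa)^\circ$ is abelian and $\chi$ maps $T=[L,\kappa]$ onto $K^\times$ with finite kernel. In particular $T$ contains a nontrivial $2$-torus inverted by $\kappa$.*

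*Proof.* (a) By Lemma 2.2, some conjugate $\lambda$ of $\iota$ normalises both $D$ and a Sylow $\rho$-subgroup of $D$ containing $U$. By (I), it inverts $U$ and $U_*(D)$. So $U=[U,\lambda]$ centralises $U_*(D)$, and $U_*(D)\le N_G^\circ(U)=B$.

(b), (c) Put $e=\operatorname{rk}B-\operatorname{rk}C_\iota>0$ and take $\kappa$ as in Lemma 3.3(b). No nontrivial connected $\kappa$-invariant subgroup $A\le L$ centralises $U$. Otherwise (a) and Lemma 3.1, applied to $C_G^\circ(A)$, would show that $\kappa$ normalises $B$. Since $L'\le F^\circ(B)$, it follows that $L'=1$. So $\kappa$ inverts $T$, and $C_T(U)$ is finite.

As $\operatorname{rk}T\ge e>0$, we have $[U,B]\ne1$, so $[U,B]=U$. By (U6), all connected subgroups of $U$ are $\rho$-groups. Thus $U$ has no proper infinite $B$-invariant subgroup, and (U7) applies to the abelian group $B/C_B(U)$. The field has characteristic not $2$ because $G$ is $U_2^\perp$. The group $U\cap C_\iota$ is finite because $\rho>\rho_\iota$. Therefore
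$$\operatorname{rk}K=\operatorname{rk}(UC_\iota)-\operatorname{rk}C_\iota\le e\le\operatorname{rk}T\le\operatorname{rk}K.$$
Equality throughout gives the remaining assertions. ∎

## 4. Four-groups

In this section $V=\{1,v_1,v_2,v_3\}\le\hat G$ is a four-group, and $C_k=C_{v_k}$.

**Lemma 4.1.** *Suppose that $C_k\le B_k$ for three distinct $V$-invariant Borel subgroups $B_k$, and that all the $C_k$ and $B_k$ have the same parameter $\rho$. Then:*

(a) *$C_G^\circ(A)\le B_k$ for every nontrivial connected $V$-invariant $A\le F^\circ(B_k)$;*

(b) *$[B_k,V]$ centralises $Z_{B_k}$;*

(c) *$C_G^\circ(V)$ is abelian, and $B_k=C_k$.*

*Proof.* Write $Z_k=Z_{B_k}$. By (I), a $V$-invariant connected soluble subgroup of $G$ has parameter at most $\rho$. So if a nontrivial connected soluble $V$-invariant subgroup $A\le G$ centralises $Z_k$, Lemma 3.1 shows that $C_G^\circ(A)\le B_k$ and that $A$ centralises no other $Z_j$. This gives (a).

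Put $H=(B_1\cap B_2)^\circ$. The groups $H'$ and $U_\rho(H)$ centralise both $Z_1$ and $Z_2$, so they are trivial. By Lemma 2.1(b), $C_{Z_1}^\circ(v_2)\le U_\rho(H)=1$, so $v_2$ inverts $Z_1$. By symmetry $v_j$ inverts $Z_k$ whenever $j\ne k$. This gives (b).

Now $[H,V]$ centralises $Z_1$ and $Z_2$, so it is trivial. Thus $C_G^\circ(V)=H$ is abelian, and $C_{B_1}^\circ(v_2)\le H\le C_1$. Likewise $C_{B_1}^\circ(v_3)\le C_1$. So $B_1=C_1$ by (A7), and similarly for the other indices. ∎

**Proposition 4.2.** *Suppose that a Sylow $2$-subgroup of $\Gamma=GV$ has only three involutions. Suppose also that, for each $k$, the group $C_k$ is a Borel subgroup and $[C_k,V]$ centralises $Z_{C_k}$. Then two of the $v_k$ are $G$-conjugate.*

*Proof.* We begin with a short form of the "Devil's Ladder" of [DJ16].

**Claim.** *If $A\le[C_j,V]$ is connected and $V$-invariant, and $V$ does not centralise $A$, then $N_{\hat G}(A)\le N_{\hat G}(C_j)$.*

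Use descending induction on $\rho(C_j)$. The group $D=C_G^\circ(A)$ contains $Z_{C_j}$, so Lemma 3.1 proves the claim if $\rho(D)=\rho(C_j)$. Otherwise $v_j$ inverts $U_*(D)$, and $W=C_{U_*(D)}^\circ(v_k)\ne1$ for some $k\ne j$. Then $\rho(C_k)\ge\rho(D)>\rho(C_j)$ by Lemma 2.1(b), and $W=[W,v_j]\le[C_k,V]$. By induction $A\le N_G^\circ(W)\le C_k$. So $V$ centralises $A$, a contradiction. The claim is proved.

Suppose that the classes $X_k=v_k^G$ are distinct. They are the classes of involutions of $\Gamma$. Every four-group in $\Gamma$ is $G$-conjugate to $V$, and so meets each class once. Call two distinct commuting involutions *adjacent*. By (A5):

$(*)$ *Involutions $y,z$ in different classes have a common neighbour in $d(yz)$, which lies in the third class.*

Put $a_k=\operatorname{rk}C_k-\operatorname{rk}C_G(V)$. For $j\ne k$, the neighbours in $X_j$ of a given point of $X_k$ form a set of rank $a_k$. By $(*)$, every $x\in X_1$ is the end of a path $(v_2,z,x)$ with $z\in X_3$. Hence
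$$\operatorname{rk}X_1\le a_2+a_3.$$
If some $a_k$ were zero, the three Borel subgroups would coincide, all $a_k$ would be zero, and $X_1$ would be finite. This is impossible since $C_1\ne G$. So all $a_k$ are positive. The inequality holds for any numbering, and we number so that $a_1$ is largest.

Consider the paths $(v_1,y,x)$ with $y\in X_2$ and $x\in X_1$. They form a set of rank $a_1+a_2\ge\operatorname{rk}X_1$.

The set $E=X_1\cap N_\Gamma(C_1)$ is finite. Indeed, by Sylow conjugacy it is the class of $v_1$ in $N_\Gamma(C_1)$, a group in which $C_1$ has finite index. So the paths ending in $E$ form a set of rank at most $a_1$.

Each $x\notin E$ is the end of only finitely many of these paths. Otherwise $C_\Gamma(v_1,x)$ contains infinitely many elements of $X_2$. By (A1), one of them does not centralise $K=C_G^\circ(v_1,x)$. Conjugating in $C_G(v_1)$, we may take it to be $v_2$. By Lemma 2.1(a), $v_2$ does not centralise $A=[K,v_2]$. Since $x$ centralises $A$, the Claim gives $x\in E$, a contradiction.

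It follows that a generic $x\in X_1$ has a common neighbour $y\in X_2$ with $v_1$. By symmetry it also has a common neighbour $z\in X_3$ with $v_1$. By $(*)$, the group $d(yz)\le C_\Gamma(v_1,x)$ contains an element of $X_1$. Commuting elements of $X_1$ are equal, so $x=v_1$. This contradicts the genericity of $x$. ∎

## 5. Connected Sylow $2$-subgroups

**In this section $\hat G=G\,d(S)$, where $S$ is a $2$-torus and a Sylow $2$-subgroup of $\hat G$.**

Thus $\hat G/G$ is abelian, and $\iota^{\hat G}=\iota^G$ for every involution $\iota$. By (A1) and (A4),
$$C_G(i)=C_i\quad\text{for every involution }i\in G.\tag{2}$$

No involution inverts a nontrivial $2$-torus. By Lemmas 3.5(c) and 3.4, each $C_\iota$ therefore lies in a unique Borel subgroup $B_\iota$, and $\rho(B_\iota)=\rho_\iota$. In particular $C_{\hat G}(\iota)$ normalises $B_\iota$.

For $\iota\in S$, the group $B_\iota d(S)$ is connected and soluble, and its derived subgroup lies in $B_\iota$. By (U4),
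$$(B_\iota d(S))'\le F^\circ(B_\iota).\tag{3}$$

**Proposition 5.1 (maximality).** *Let $\iota\in S$ be an involution such that $B_\mu=B_\iota$ for every $\mu\in S\cap\iota^G$. Then $C_\iota=B_\iota$.*

*Proof.* Put $B=B_\iota$, $F=F^\circ(B)$, $M=N_{\hat G}(B)$ and $X=\iota^G$. Every involution of $M$ is $M$-conjugate into $S$. So the hypothesis and (3) give
$$B_\lambda=B\quad\text{and}\quad[B,\lambda]\le F\qquad(\lambda\in X\cap M).\tag{4}$$

Suppose that $e=\operatorname{rk}B-\operatorname{rk}C_\iota>0$. For $\lambda\in X$ define
$$Y_\sigma(\lambda)=[U_\sigma(F^\circ(B_\lambda)),\lambda].$$
This definition commutes with conjugation. By Lemma 3.3 we can choose $\kappa\in X\setminus M$ such that:

- $L=(B\cap B^\kappa)^\circ$ satisfies $\operatorname{rk}[L,\kappa]\ge e$;
- $B$ contains none of the finitely many nontrivial groups $Y_\sigma(\kappa)$.

**Claim.** *Every $\sigma$-subgroup $A\le B$ inverted by $\kappa$ lies in $F$.*

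Suppose that $A\not\le F$. By (4),
$$\text{no element of }X\cap M\text{ inverts }A.\tag{5}$$
Put $D=C_G^\circ(A)$, a soluble $\kappa$-invariant group. Let $J\ge A$ be a Sylow $\sigma$-subgroup of $C_B^\circ(A)$.

*Step 1: $J$ is an abelian Sylow $\sigma$-subgroup of $B$.*

Let $R\ge J$ be a Sylow $\sigma$-subgroup of $B$. If $R$ is abelian, it centralises $A$ and equals $J$. Suppose it is not. Then $U_\sigma(N_R(J))$ is nonabelian: either $J=R$, or this group properly contains $J$ and so does not centralise $A$.

By Lemma 3.2, $B$ is the only Borel subgroup containing $N_G^\circ(J)$. Hence $N_{\hat G}(J)\le M$. By (U3), $J$ is then a Sylow $\sigma$-subgroup of $D$. By Lemma 2.2, a $D$-conjugate of $\kappa$ normalises $J$. It lies in $M$ and inverts $A$, contrary to (5). This proves Step 1.

Replacing $S$ and $\iota$ by $B$-conjugates, we may now assume that $S$ normalises $J$. Since $U_\sigma(F)\le J$, (4) and (U2) give
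$$[J,\mu]=Y_\sigma(\mu)\qquad(\mu\in S\cap X).\tag{6}$$
Put $Y=[J,\iota]$.

*Step 2: $[A,\iota]\ne1$ and $Y\trianglelefteq B$. Moreover $C_G^\circ(A_0)\le B$ for every nontrivial connected $A_0\le Y$.*

Suppose that $\iota$ centralises $A$. Sylow $2$-subgroups are abelian, so some conjugate of $\kappa$ in $C_{\hat G}(A)\langle\kappa\rangle$ commutes with $\iota$. It lies in $M$ and inverts $A$, contrary to (5). So $1\ne[A,\iota]\le Y$.

The group $U_\sigma(F)$ is abelian, hence central in $F$ by (U1). So $Y=[U_\sigma(F),\iota]$ is normalised by $F$ and by $C_\iota$. By Lemma 2.1(a), $B=C_\iota F$, so $Y\trianglelefteq B$.

The group $E=C_G^\circ(A_0)$ is $\iota$-invariant and contains $F$. If $\rho(E)>\rho(B)=\rho_\iota$, then $\iota$ inverts $U_*(E)$. So $Y=[Y,\iota]$ centralises $U_*(E)$, giving $U_*(E)\le N_G^\circ(Y)=B$, which is impossible. Hence $E\le B$ by Lemma 3.1.

*Step 3: $J$ is a Sylow $\sigma$-subgroup of $D$.*

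Put $N=N_G^\circ(J)$. By (U3) it suffices to show that any $\sigma$-group $J_1$ with $J\le J_1\le N\cap D$ equals $J$.

Let $P$ be an $\iota$-invariant Sylow $\sigma$-subgroup of $N$. It contains $U_\sigma(F^\circ(N))\ge J$, and it is normalised by a Carter subgroup of $N$. The other factors of $F^\circ(N)$ centralise $J$. So $N=N_N(P)C_N(J)$ by (U5). Conjugating $J_1$ by an element of $C_N(J)$, we may assume $J_1\le P$.

The group $C_P^\circ(\iota)J$ is a $\sigma$-subgroup of $B$, so it equals $J$. By Lemma 2.1(a) and (A6), $\iota$ inverts $P/J$. It therefore normalises $J_1$. Thus $J_1$ centralises $A^\iota$ as well as $A$, and hence centralises $[A,\iota]$. By Step 2, $J_1\le B$, so $J_1=J$.

*Step 4: proof of the Claim.*

By Step 3 and Lemma 2.2, some $\lambda\in\kappa^D$ normalises $J$. It is $N_{\hat G}(J)$-conjugate into $S$, so (6) gives
$$A\le[J,\lambda]=Y_\sigma(\lambda).$$
Conjugating Step 2 from $\iota$ to $\lambda$, we see that $D\le B_\lambda$ and $Y_\sigma(\lambda)\trianglelefteq B_\lambda$. Since $\kappa\in\lambda^D$,
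$$1\ne Y_\sigma(\kappa)=Y_\sigma(\lambda)\le J\le B.$$
This contradicts the choice of $\kappa$, and proves the Claim.

*End of the proof.* Let $Q$ be a $\kappa$-invariant Carter subgroup of $L$. It is abelian by Lemma 3.2. The Claim, applied to each $[U_\sigma(Q),\kappa]$, gives $[Q,\kappa]\le F$. Since $L=QL'$, the group $T=[L,\kappa]$ lies in $F$. By Lemma 3.2 again, $T$ is abelian, and so $\kappa$ inverts it.

Now $Z_B\le C_G^\circ(T)$. Some $C_G^\circ(T)$-conjugate $\lambda$ of $\kappa$ normalises a Sylow $\rho(B)$-subgroup of $C_G^\circ(T)$ containing $Z_B$. By Lemma 3.1(a), $\lambda\in M$. By (4), the class $\lambda^B$ has rank $e$, and it has degree $1$.

This class contains $\lambda^T=\lambda T$, of rank at least $e$. So for each $b\in B$ the cosets $\lambda T$ and $\lambda^bT^b$ are both generic in it. Their intersection has rank $\operatorname{rk}T$, which forces $T^b=T$. Therefore $B=N_G^\circ(T)$ is $\kappa$-invariant, a contradiction. ∎

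**Proposition 5.2 (strong embedding).** *If $\Pr_2(S)\ge2$, the groups $B_\mu$, for $\mu$ an involution of $S$, are not all equal.*

*Proof.* Suppose they all equal $B$. By Proposition 5.1, $C_\mu=B$ for every involution $\mu\in S$. By Sylow conjugacy, commuting involutions have the same connected centraliser in $G$, and an involution $\nu$ normalises $B$ if and only if $C_\nu=B$.

If $C_\mu\ne C_\nu$, no involution commutes with both $\mu$ and $\nu$. By (A5), some involution then conjugates $\mu$ to $\nu$. As $B$ is not normal in $G$, all involutions of $S$ are therefore conjugate, hence congruent modulo $G$. Each is the product of two others, so all involutions lie in $G$, and (2) applies to them. Put $M=N_G(B)$. All involutions of $M$ lie in $B$.

(i) *If $x\in G$ is centralised by an involution $i$ and inverted by an involution $k$, then $x^2=1$.*

Some conjugate $k'$ of $k$ in $C_G(x)\langle k\rangle$ commutes with $i$. It inverts $x$, while $x\in C_G(i)=C_G(k')$.

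(ii) *For $g\in G\setminus M$, the coset $Bg$ contains exactly one involution.*

Take an involution $i\in S$. Some involution $k$ satisfies $i^k=i^g$, and then $k\in Bg$. If $k'\ne k$ were another involution in $Bg$, then $kk'\in B$ would be an involution by (i). It would commute with $k$, forcing $k\in B$, which is false.

Since distinct involutions of $S$ are conjugate, there is $m\in M\setminus B$. Take $g\in G\setminus M$ and involutions $k\in Bg$ and $k'\in Bmg$. Then $x=k'k$ lies in $Bm$, so $x^2\ne1$. By (i), $x$ centralises no involution.

If there were $c\in C_G(x)\setminus M$, then $x$ would normalise the coset $Bc$ and so centralise its unique involution. Hence $C_G(x)\le M$. As $k$ inverts $x$, we get
$$C_G^\circ(x)\le L:=(B\cap B^k)^\circ.$$
By (A4), $L\ne1$.

Let $Q$ be a Carter subgroup of $L$. A four-group in $S$ centralises $Q$, so it normalises the soluble group $N_G^\circ(Q)$. By (A7), $N_G^\circ(Q)\le B$. Likewise $N_G^\circ(Q)\le B^k$. Hence $N_G^\circ(Q)=Q$, and $Q$ is a Carter subgroup of $B$. It therefore contains an involution $j$. Now $B=C_j=B^k$, contrary to $k\notin M$. ∎

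**Proposition 5.3.** *We have $\Pr_2(S)\le2$, and every $C_\iota$ is a Borel subgroup. If $\Pr_2(S)=2$, then $S\le G$, its three involutions are $G$-conjugate, and their centralisers in $G$ are distinct.*

*Proof.* In Prüfer rank $0$ there is nothing to prove. In Prüfer rank $1$, apply Proposition 5.1.

Suppose that $\Pr_2(S)\ge3$. Choose an involution $\iota\in S$ with $\rho=\rho_\iota$ maximal, and put $B=B_\iota$. Let $Z$ be minimal among the nontrivial $\rho$-subgroups of $Z_B$ normalised by $B\,d(S)$. By (3), $B\,d(S)$ induces an abelian group of automorphisms of $Z$. By Lemma 2.1(b) and minimality, each involution of $S$ centralises or inverts $Z$. So some four-group $V\le S$ centralises $Z$.

Lemma 3.1 gives $C_v\le B$ for $1\ne v\in V$. By (A7), $C_\mu\le B$ for every involution $\mu\in S$. This contradicts Proposition 5.2.

Now suppose that $\Pr_2(S)=2$, with involutions $v_1,v_2,v_3$. If no two are conjugate, Proposition 5.1 shows that each $C_{v_k}$ is a Borel subgroup. Then (3) allows us to apply Proposition 4.2, a contradiction.

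So we may assume $v_1^g=v_2$. By Sylow conjugacy in $C_{\hat G}(v_2)$, we can take $g\in N_{\hat G}(S)$. By (A1), the group induced on $\{v_1,v_2,v_3\}$ by its normaliser has odd order. Thus $g$ permutes the $v_k$ cyclically.

The groups $B_{v_k}$ are therefore conjugate, and by Proposition 5.2 they are distinct. Lemma 4.1 gives $B_{v_k}=C_{v_k}$. Finally $v_3=v_1v_1^g\in G$, so $G$ contains all three involutions. By (A2) they lie in a $2$-torus of $G$: a maximal $2$-torus of $G$ inside $S$ is centralised by them. Hence $S\le G$. ∎

## 6. The dihedral case

**Proposition 6.1.** *If the Sylow $2$-subgroup of $G$ is that of $\mathrm{PSL}_2(\mathbb C)$, then case* PSL$_2$ *or case* CiBo$_2$ *holds.*

*Proof.* By (A2), the involutions of $G$ form one class $X$. If $v,w\in X$ are distinct and commute, then $v$ lies in a $2$-torus $S_v$ inverted by $w$; take a Sylow $2$-subgroup of $C_G(v)$ containing $w$. The $2$-group $S_v\langle w\rangle$ is nonabelian, so it lies in no connected soluble subgroup. Together with (A1) and (A4), this gives $C_G(v)=C_v\sqcup C_vw$.

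Fix $i\in X$, and put $C=C_i$ and $r=\operatorname{rk}C$. There are two cases:

- **Case A.** Some Borel subgroup $B\ge C$ has $\rho(B)>\rho_i$.
- **Case B.** There is no such Borel subgroup.

*Step 1: every involution $w\ne i$ of $C_G(i)$ inverts $C$. In Case B, $C$ is a Borel subgroup.*

Put $V=\langle i,w\rangle$ and $H=C_G^\circ(V)$. We first show that $S_i$ is central in $C$.

In Case A, take $\kappa$, $L$ and $T$ from Lemma 3.5. The involutions of $B$ are $B$-conjugate, so after conjugating $\kappa$ in $B$ we may assume $i\in T$. Then $\kappa$ commutes with $i$, so $C\le L$. Since $L$ is abelian and contains $i$, we get $C=L$. In particular $S_i$ is central in $C$.

In Case B, Lemma 3.4 gives a unique Borel subgroup $B_v\ge C_v$ for each $1\ne v\in V$. These are $V$-invariant. They are distinct, because $B_v$ contains $S_v$ and so contains no other involution of $V$. By Lemma 4.1, $B_v=C_v$ and $H$ is abelian.

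Suppose that $Y=C_{F^\circ(C)}^\circ(w)\ne1$. Then $C_G^\circ(H)\le C_G^\circ(Y)\le C$ by Lemma 4.1(a). Put $N=N_{C_w}^\circ(H)$. The connected group $[N,i]$ centralises $H$, so it lies in $(C\cap C_w)^\circ=H$. By Lemma 2.1(a), $N=H$. Thus $H$ is a Carter subgroup of $C_w$, and contains a maximal $2$-torus of $G$. By (A2) this torus contains $V$, which is impossible.

So $w$ inverts $F^\circ(C)$, and $S_i=[S_i,w]$ centralises $F^\circ(C)$. By (U5), $S_i$ is central in $C$.

In both cases $S_w$ is central in $C_w$ too, by conjugacy. So $C_G^\circ(H)$ contains $S_i$ and $S_w$, and is not soluble. Hence $H=1$, and $w$ inverts $C$.

*Step 2: $\operatorname{rk}G\le3r$, with equality in Case B.*

By Step 1, $C$ is abelian, and the set of involutions of $C_G(i)$ is $\{i\}\cup wC$. So the set
$$\mathcal P=\{(z,j)\in X^2:[i,z]=[z,j]=1\}$$
has rank $2r$. We show that its projection to the coordinate $j$ is generic in $X$, by an argument from [BBC].

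Let $G_0$ be the set of $g\in G$ such that $C_G(i,i^g)$ has no involution. Then $wG_0=G_0$, and $G_0\subseteq CX\cup wCX$ by (A5). Suppose $g=ck=wc'k'$ with $c,c'\in C$ and $k,k'\in X$. Then $k$ and $k'$ both interchange $i$ and $i^g$, so the involution $kk'\in wC$ centralises both, and $g\notin G_0$.

Thus $G_0$ is the disjoint union of $G_0\cap CX$ and its translate by $w$. Since $G$ is connected, $G_0$ is not generic. So the projection is generic, $\operatorname{rk}X\le2r$, and $\operatorname{rk}G\le3r$.

In Case B, suppose that the fibre of $\mathcal P$ over $j$ is infinite. Then $A=(C_i\cap C_j)^\circ\ne1$, and the soluble group $C_G^\circ(A)$ contains the Borel subgroups $C_i$ and $C_j$. So $C_i=C_j$ and $j=i$. The fibre over $i$ has rank $r<2r$. Hence $\operatorname{rk}X=2r$.

*Step 3: in Case A, $G\simeq\mathrm{PSL}_2(K)$.*

Use the notation of Lemma 3.5, and take $w=\kappa$, normalised as in Step 1. Then $T=[C,w]=C$. So $\chi(C)=K^\times$, $\operatorname{rk}U=r$, and $B=UC$ has rank $2r$. We have $w\notin N_G(B)$ and $C_G(i)=C\sqcup Cw$. A Frattini argument on the involutions of $B$ gives $N_G(B)=B$.

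Let $g\in G\setminus B$, and suppose $A=(U\cap B^g)^\circ\ne1$. This is a $\rho(B)$-group, so it lies in $F^\circ(B^g)$. Thus $D=C_G^\circ(A)$ contains both $U$ and $U^g$. By (I), $i$ inverts $U$, so it normalises $D$. Lemmas 3.5(a) and 3.1(b) give $B=B^g$, a contradiction.

So $U\cap B^g$ is finite, and $BgU$ has rank $3r$. By Step 2, every such double coset is generic. Hence
$$G=B\sqcup BwU.$$
The finite group $U\cap B^w$ is $C$-invariant, and so is trivial.

Identify the right cosets of $B$ with $K\cup\{\infty\}$ by sending $B$ to $\infty$ and $Bwu$ to $u\in U=K^+$. Then $U$ acts by translations, and $c\in C$ acts as multiplication by $\chi(c)$. The involution $w$ interchanges $0$ and $\infty$ and inverts $C$, so it acts as $x\mapsto a/x$ for some $a\in K^\times$. These maps generate $\mathrm{PGL}_2(K)=\mathrm{PSL}_2(K)$.

The kernel of the action lies in $B\cap B^w=C$ and in $\ker\chi$. It is therefore finite, and so central in $G$. It is also inverted by $w$, so its exponent is at most $2$. But $G$ has no central involution, so the kernel is trivial.

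*Step 4: $\hat G/G$ is $2^\perp$.*

Let $\hat S$ be the maximal $2$-torus of a Sylow $2$-subgroup of $\hat G$ containing $S_i\langle w\rangle$. The endomorphism $s\mapsto[s,w]$ of $\hat S$ has image in $S_i$. If $\hat S>S_i$, its kernel contains a nontrivial $2$-torus $S_0$.

The connected group $d(S_0)$ normalises the abelian group $C_w$, so it centralises $S_w$ by (A3). For an involution $t\in S_0$, the soluble group $C_t$ then contains $S_i$ and $S_w$, which is impossible. So $\hat S\le G$. By (A1) and (A2), $\hat G/G$ is $2^\perp$. ∎

## 7. Proof of the Theorem

We no longer assume that centralisers of involutions are soluble, except where stated. Note that $G/Z(G)$ is a centreless $N_\circ^\circ$-group with the same Morley rank and Prüfer rank as $G$.

**Lemma 7.1.** *A Sylow $2$-subgroup $\Sigma$ of $G$ is a $2$-torus, or is that of $\mathrm{PSL}_2(\mathbb C)$, or is that of $\mathrm{SL}_2(\mathbb C)$. In the last case $C_G^\circ(i)$ is not soluble for the involution $i\in\Sigma$.*

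*Proof.* Let $S$ be the maximal $2$-torus of $\Sigma$. By (A2), $\Sigma/S$ acts faithfully on $S$. Suppose $\Sigma\ne S$.

If $\Pr_2(S)=1$, then $\Sigma=S\langle w\rangle$, where $w$ inverts $S$ and $w^2$ is either $1$ or the involution $i$ of $S$. These are the two stated groups. If $w^2=i$, a $2$-torus containing $w$ centralises $i$. So $C_G^\circ(i)$ contains $\Sigma$, and is not soluble.

Now take a counterexample $G$ of minimal Morley rank, so that $\Pr_2(S)\ge2$. By (A2), $G/Z(G)$ is also a counterexample, so we may assume $Z(G)=1$.

Let $T$ be a maximal $2$-torus, and let $x\in N_G(T)\setminus T$ satisfy $x^2\in T$. Then $x$ inverts $T$. Otherwise $T_0=\{tt^x:t\in T\}$ is a nontrivial $2$-torus. Its centraliser is connected by (A3), is soluble, and contains $T\langle x\rangle$. This forces $x\in T$.

Choose $x\in\Sigma\setminus S$ with $x^2\in S$. It inverts $S$, so it centralises a four-group $V\le S$. Let $T$ be the maximal $2$-torus of a Sylow $2$-subgroup of $C_G(x)$ containing $V$. By (A2), $T$ contains $x$ and is maximal in $G$. Some involution $v\in V$ does not invert $T$, so $v\in T$. Then $C_G^\circ(v)$ contains $S\langle x\rangle$ and is a smaller counterexample. ∎

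### The second assertion

Assume that all $C_\iota$ are soluble. By Lemma 7.1 and Proposition 6.1, it remains to treat the case where the Sylow $2$-subgroups of $G$ are $2$-tori.

Let $S$ be a maximal $2$-torus of $\hat G$. It contains a Sylow $2$-subgroup of $G$, and it is the Sylow $2$-subgroup of $d(S)$. By (A1), it is a Sylow $2$-subgroup of $G\,d(S)$. So Section 5 applies to $G\,d(S)$.

By (A2), every involution of $\hat G$ is conjugate into $S$. Proposition 5.3 shows that $\Pr_2(\hat G)\le2$, that all involutions are conjugate, and that every $C_\iota$ is a Borel subgroup.

*Suppose that $G$ has an involution.* Then $S\le G$: this is clear in Prüfer rank $1$, and is part of Proposition 5.3 in Prüfer rank $2$. So $\hat G/G$ is $2^\perp$, by (A1) and (A2). By (2), $C_G(i)=C_i$ for every involution $i$.

If $C_i=C_j$, then $i$ and $j$ commute, so they lie in a common conjugate of $S$. Hence $i=j$, by Proposition 5.3 if the Prüfer rank is $2$. It follows that $N_G(C_i)=C_G(i)$. This is case CiBo$_1$ or CiBo$_3$.

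*Suppose that $G$ is $2^\perp$.* We show that $\hat G$ has no four-group $V$. Such a $V$ would be a Sylow $2$-subgroup of $GV$, and its three Borel subgroups $C_k$ would have the same parameter.

If they are distinct, $[C_k,V]$ centralises $Z_{C_k}$ by Lemma 4.1. If two coincide, then $V$ centralises that Borel subgroup, so all three coincide and $[C_k,V]=1$. In either case Proposition 4.2 makes two involutions of $V$ conjugate under $G$. This is impossible, since they are distinct modulo $G$. So $m_2(\hat G)\le1$.

Let $\iota\in S$ be an involution. By (A6), $G$ is in definable bijection with the product of $C_G(\iota)$ and the set of inverted elements. As $G$ has degree $1$, $C_G(\iota)$ is connected.

The connected group $d(S)$ acts trivially on the finite group $N_G(C_\iota)/C_\iota$. So if $\iota$ inverts $x\in N_G(C_\iota)$, then $x^2\in C_\iota$. Hence $x^4=1$ and $x=1$. By (A6), $N_G(C_\iota)=C_\iota$. This is case CiBo$_\emptyset$.

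In all five cases $m_2(\hat G)\le2$, one of $G$ and $\hat G/G$ is $2^\perp$, and the involutions are conjugate.

### The first assertion

By Lemma 7.1, it remains to show that $\Pr_2(G)\le2$. Take a counterexample of minimal Morley rank, and factor out its centre. For each involution $i$, the proper connected subgroup $C_G^\circ(i)$ has the same Prüfer rank as $G$, by (A2). By minimality it is soluble. The second assertion, applied with $\hat G=G$, now gives $m_2(G)\le2$, a contradiction. ∎
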